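\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{The Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\vol}{Vol}

\title{Odd Balls Minimize Magnitude in the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willerton expressed the magnitude of an odd dimensional Euclidean ball as a ratio of Hankel determinants of reverse Bessel polynomials. Here it is shown that this function is extremal. In every odd dimension $n\ge3$, the magnitude function of an arbitrary compact set dominates that of the ball of the same volume, once both are integrated against an explicit weight over the scales beyond any given one. Equality holds only for balls. The weight is again built from Hankel determinants of reverse Bessel polynomials. The proof places magnitude at the top of a ladder of capacities. Any three consecutive rungs satisfy a differential inequality which is an equality for balls, and the ball is shown to be extremal on each of the lower rungs. As a consequence, an odd ball is determined by its magnitude function among all compact subsets of its ambient space. The inequality at each individual scale is not proved.
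\end{abstract}

\section{Introduction}

\subsection{Background}
Leinster~\cite{Leinster} defined the magnitude $|X|$ of a metric space $X$, and Meckes~\cite{Meckes} showed that for compact subsets of $\R^n$ it is a kind of capacity. Scaling $X$ by $t>0$ gives the \define{magnitude function} $t\mapsto|tX|$. Barcel\'o and Carbery~\cite{BC} proved that
\begin{equation}\label{eq:volume}
 \lim_{t\to\infty}\frac{|tK|}{t^n}=\frac{\vol(K)}{n!\,\omega_n}
\end{equation}
for every non-empty compact $K\subset\R^n$, where $\omega_n$ is the volume of the unit ball. They also showed that the magnitude of an odd dimensional ball is a rational function of its radius. Willerton~\cite{W1} then found a closed formula for this rational function.

Balls minimize electrostatic capacity among sets of given volume~\cite{PS}, so it is natural to ask whether they minimize magnitude too. The evidence in the literature is asymptotic. For a smooth domain, Gimperlein and Goffeng~\cite{GG} in odd dimensions, and Gimperlein, Goffeng and Louca~\cite{GGL} in general, proved that the term after the volume term in the expansion of $|tK|$ is a positive multiple of the surface area. So a fixed smooth domain which is not a ball has greater magnitude than the ball of the same volume beyond some scale, and that scale depends on the domain. In~\cite{GGL} it is deduced that balls are determined by their magnitude functions among smooth domains.

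It is harder to make an exact comparison at finite scales. Magnitude in $\R^n$ is governed by an operator of order $n+1$, and the weighting of a ball involves high normal derivatives on its boundary~\cite{W1}. Neither rearrangement nor the maximum principle is available. Even at order four, sharp inequalities of this kind are difficult: see~\cite{ABLL}, and the recent proofs of Rayleigh's conjecture in dimensions four and five~\cite{DSZ,Suragan}. We have found no exact comparison with the ball for magnitude in the literature. This paper gives one, in every odd dimension and with no regularity assumption on the set.

\subsection{The main results}
Throughout, $n=2p+1\ge3$, and $B_R\subset\R^n$ is the closed ball of radius $R$ about the origin. The \define{reverse Bessel polynomials} are given by $\chi_0=1$, $\chi_1=R$ and $\chi_{i+2}=R^2\chi_i+(2i+1)\chi_{i+1}$. Write
\[
 H^m_a(R):=\det\bigl[\chi_{a+i+j}(R)\bigr]_{i,j=0}^{m-1}
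\]
for their $m\times m$ Hankel determinants. In this notation, Willerton's formula reads
\[
 |B_R|=\frac{H^{p+1}_2(R)}{n!\,R\,H_0^{p+1}(R)}.
\]
Our weight is made from the determinants that are one size smaller:
\[
 W_p(t):=\left(\frac{\dd}{\dd t}\,\frac{H^p_1(t)}{H^p_2(t)}\right)^{2}.
\]
We will see that $W_p$ is positive on $(0,\infty)$ and that $W_p(t)\sim p^2t^{-n-1}$ as $t\to\infty$.

\begin{mainthm}
Let $n=2p+1\ge3$, and let $K\subset\R^n$ be a compact set with the same volume as the unit ball. Then for every $T>0$,
\[
 \int_T^\infty\bigl(|tK|-|B_t|\bigr)\,W_p(t)\,\dd t\ \ge\ 0 .
\]
The negative part of the integrand is integrable, so the integral is defined in $(-\infty,+\infty]$. It is zero for some $T$ if and only if $K$ is a ball.
\end{mainthm}

\begin{proof}[Sketch proof]
The argument has five steps.
\begin{enumerate}
\item Define capacities $c_0,c_1,\dots,c_{p+1}$, running from volume up to magnitude.
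\item Bound $c_{m+1}$ from below, for any compact set, using $c_{m-1}$, $c_m$ and the derivative of $c_m$ with respect to scale.
\item Show that balls give equality, and find the coefficients in terms of Hankel determinants.
\item Show that balls minimize $c_m$ at given volume when $m\le p$.
\item Subtract the equality for the ball from the inequality for $K$, and integrate.\qedhere
\end{enumerate}
\end{proof}

The Main Theorem falls short of the statement one would most like, which is that $|tK|\ge|B_t|$ for each $t$. Section~\ref{sec:further} explains what is missing. The theorem is nevertheless enough to remove the smoothness hypothesis from the uniqueness result of~\cite{GGL} in odd dimensions.

\begin{cor}
Let $K\subset\R^n$ be a non-empty compact set. If $|tK|=|tB_R|$ for all sufficiently large $t$, then $K$ is a ball of radius $R$.
\end{cor}
\begin{proof}
After rescaling we can take $R=1$. By~\eqref{eq:volume}, $K$ has the volume of $B_1$. The integral in the Main Theorem vanishes for large $T$, so $K$ is a ball.
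\end{proof}

The remainder of the introduction states the intermediate results and looks at examples. The proofs follow in the later sections.

\subsection{A ladder of capacities}
All functions will be real valued. For an integer $m\ge0$, give the Sobolev space $H^m(\R^n)$ the inner product
\[
 \langle u,w\rangle_m:=\sum_{j=0}^m\binom mj\int_{\R^n}\nabla^ju\cdot\nabla^jw\,\dd x ,
\]
where $\nabla^ju$ is the full tensor of $j$th derivatives. This is the form associated with $(I-\Delta)^m$. For a compact set $K$ put
\[
 \mathcal A_m(K):=\{u\in H^m(\R^n)\mid u=1\text{ almost everywhere on }K\},\qquad
 c_m(K):=\min_{u\in\mathcal A_m(K)}\|u\|_m^2 .
\]
The set $\mathcal A_m(K)$ is a non-empty closed affine subspace, so the minimum is attained by a unique function $v_m$. We call this the $m$th \define{potential} of $K$. It is characterized by
\begin{equation}\label{eq:orth}
 \langle v_m,u\rangle_m=\|v_m\|_m^2=c_m(K)\quad\text{for all }u\in\mathcal A_m(K).
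\end{equation}

The bottom rung of the ladder is $c_0(K)=\vol(K)$. For the top rung we use Meckes' theorem~\cite{Meckes}, with the normalization of~\cite{BC}. Point evaluations are continuous on $H^{p+1}(\R^n)$, and
\begin{equation}\label{eq:meckes}
 n!\,\omega_n|K|=\min\bigl\{\|u\|_{p+1}^2\bigm| u\in H^{p+1}(\R^n),\ u=1\text{ at every point of }K\bigr\}.
\end{equation}
Hence
\begin{equation}\label{eq:top}
 n!\,\omega_n|K|\ge c_{p+1}(K),\quad\text{with equality if $K$ is a ball.}
\end{equation}

\subsection{The key inequality}
For a compact set $K$, define the normalized capacity functions
\[
 a_m(t)=a_m^K(t):=t^{-n}c_m(tK).
\]

\begin{thm}[The Key Inequality]\label{thm:key}
Let $K\subset\R^n$ be compact and let $m\ge1$. The function $a_m$ is smooth on $(0,\infty)$ and tends to $\vol(K)$ at infinity. For every $t>0$ and every $\theta\in\R$,
\begin{equation}\label{eq:key}
 a_{m+1}(t)-(\theta-1)^2a_{m-1}(t)+\theta(\theta-2)a_m(t)+\frac{\theta^2}{2m}\,t\,a_m'(t)\ \ge\ 0 .
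\end{equation}
\end{thm}

This is proved in Section~\ref{sec:key}. To describe the case of the ball, put $g_0:=1$ and
\[
 g_m(R):=\frac{H^m_{p-m+2}(R)}{R^m\,H^m_{p-m+1}(R)}\quad\text{for }1\le m\le p+1,
 \qquad
 \theta_m:=1+\frac{g_{m+1}}{g_{m-1}}\quad\text{for }1\le m\le p .
\]

\begin{thm}\label{thm:ball}
The functions $g_m$ are positive on $(0,\infty)$ and tend to $1$ at infinity. They have the following properties.
\begin{enumerate}
\item For $0\le m\le p+1$ we have $\frac{\dd}{\dd R}c_m(B_R)=n\omega_nR^{n-1}g_m(R)^2$.
\item For $1\le m\le p$, equality holds in~\eqref{eq:key} when $K=B_1$ and $\theta=\theta_m(t)$.
\item For $1\le m\le p$ we have $\dfrac{2}{\theta_m(t)}=1+\dfrac{t\,g_m'(t)}{m\,g_m(t)}$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:ball}. Minimizing the left hand side of~\eqref{eq:key} over $\theta$ gives
\[
 (a_{m+1}-a_{m-1})\Bigl(a_m-a_{m-1}+\frac{t\,a_m'}{2m}\Bigr)\ge(a_m-a_{m-1})^2 .
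\]
For the ball this is an equality, and it determines every rung from the first two. Thus the magnitude of an odd ball solves a recursion which, for general compact sets, holds as an inequality. Recursions of this general type are familiar from the theory of Hankel determinants and the Toda lattice. As a check, part~1 with $m=p+1$ gives
\[
 \frac{\dd}{\dd R}|B_R|=\frac{H_1^{p+1}(R)^2}{(2p)!\,R^2\,H_0^{p+1}(R)^2},
\]
which is the formula conjectured in~\cite{W2}.

\subsection{The lower rungs}
The geometric input is the following.

\begin{thm}\label{thm:lower}
Let $1\le m\le p$, and let $K\subset\R^n$ be compact with $\vol(K)=\vol(B_R)$, where $R>0$. Then $c_m(K)\ge c_m(B_R)$. If equality holds, then $K$ differs from a ball by a set of measure zero.
\end{thm}

For $m=1$ this is the classical symmetrization argument of P\'olya and Szeg\H o~\cite{PS}. In Section~\ref{sec:lower} we take a minimizer, apply conformal flows to the spheres about a suitable centre, and sum the second variations. This device is due to Lawson and Simons~\cite{LS} and Xin~\cite{Xin}. The choice of centre goes back to Hersch~\cite{Hersch}. Frank and Lieb~\cite{FL} combined the two ideas to prove sharp inequalities without rearrangement.

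\subsection{An example}
Take $n=3$, so that $p=1$, and write $x=1/t$. For the unit ball,
\[
 a_0=\omega_3,\qquad a_1=\omega_3(1+3x+3x^2),\qquad a_2=\omega_3(1+6x+12x^2+6x^3).
\]
Here $g_1=1+x$, $g_2=1+2x$ and $\theta_1=2+2x$. After division by $\omega_3$, the left hand side of~\eqref{eq:key} is
\[
 (1+6x+12x^2+6x^3)-(1+2x)^2+4x(1+x)(1+3x+3x^2)-6x(1+x)^2(1+2x),
\]
and this does vanish. The weights in dimensions three and five are
\[
 W_1(t)=\frac1{(t+1)^4},\qquad W_2(t)=\frac{4\bigl((t+2)^3+1\bigr)^2}{\bigl((t+2)^3-2\bigr)^4}.
\]

\subsection{Further observations}\label{sec:further}
With $K$ as in the Main Theorem, define the \define{deficit}
\[
 \varepsilon(t):=\frac{c_p(tK)-c_p(B_t)}{t^ng_p(t)^2}.
\]
It is non-negative by Theorem~\ref{thm:lower}. In Section~\ref{sec:main} we prove the pointwise estimate
\begin{equation}\label{eq:pointwise}
 \bigl(|tK|-|B_t|\bigr)W_p(t)\ \ge\ -\frac{2p}{n!\,\omega_n}\,\varepsilon'(t).
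\end{equation}
It follows that the integral in the Main Theorem is at least $2p\,\varepsilon(T)/(n!\,\omega_n)$. It also follows that $|tK|\ge|B_t|$ at every scale where $\varepsilon'(t)\le0$. The estimate does not settle the other scales.

One might try to apply the method of Section~\ref{sec:lower} directly to $c_{p+1}$. However, the multiplier~\eqref{eq:multiplier} below has the wrong sign for $j=p+1$, $\sigma=0$ and large $k$. So that method stops exactly one rung below magnitude, and the Key Inequality is what carries us up the last step.

In even dimensions the orders are half-integers and the operators are not local. That case is not treated here.

\section{Proof of the key inequality}\label{sec:key}
In this section we prove Theorem~\ref{thm:key}. We first identify the derivative of $a_m$ with a norm of the potential.

\begin{lemma}\label{lem:scale}
For $m\ge1$, the function $a_m$ is smooth and tends to $\vol(K)$ at infinity. If $v_m$ is the $m$th potential of $tK$, then
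\[
 t^{-n}\|v_m\|_{m-1}^2=a_m(t)+\frac{t}{2m}a_m'(t).
\]
\end{lemma}
\begin{proof}
Put
\[
 q^m_t(u):=(2\pi)^{-n}\int_{\R^n}(1+t^{-2}|\xi|^2)^m|\hat u(\xi)|^2\,\dd\xi=t^{-n}\|u(\cdot/t)\|_m^2 .
\]
Then $a_m(t)$ is the minimum of $q_t^m$ over the fixed affine space $\mathcal A_m(K)$, and the minimizer is $u_t=v_m(t\,\cdot)$. The forms $q^m_t$ are coercive on $H^m(\R^n)$ and depend smoothly on $t$. Hence $u_t$ and $a_m(t)$ depend smoothly on $t$.

The derivative $\partial_tu_t$ vanishes almost everywhere on $K$, so it is $q_t^m$-orthogonal to $u_t$. Therefore
\[
 t\,a_m'(t)=(t\,\partial_tq^m_t)(u_t)=-2m\bigl(q_t^m(u_t)-q_t^{m-1}(u_t)\bigr),
\]
which is the stated formula.

Finally, $a_m(t)\ge\vol(K)$. On the other hand, $\limsup_{t\to\infty}a_m(t)\le\int\eta^2$ for every $\eta\in C_c^\infty(\R^n)$ which equals $1$ on $K$. Since $K$ is compact, $\int\eta^2$ can be made arbitrarily close to $\vol(K)$.
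\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $v_j$ and $c_j$ denote the potentials and capacities of $tK$, and put $f:=(I-\Delta)v_{m+1}$. The weak derivatives of a Sobolev function vanish almost everywhere on each of its level sets. Applying this twice shows that $f\in\mathcal A_{m-1}(tK)$.

We also have $v_m\in\mathcal A_{m-1}(tK)$ and $v_{m+1}\in\mathcal A_m(tK)$. So~\eqref{eq:orth} gives
\begin{gather*}
 \|f\|_{m-1}^2=c_{m+1},\qquad \langle f,v_m\rangle_{m-1}=\langle v_{m+1},v_m\rangle_m=c_m,\\
 \langle f,v_{m-1}\rangle_{m-1}=\langle v_m,v_{m-1}\rangle_{m-1}=\|v_{m-1}\|_{m-1}^2=c_{m-1}.
\end{gather*}
Expanding a square, we find
\begin{equation}\label{eq:square}
 \bigl\|f-\theta v_m+(\theta-1)v_{m-1}\bigr\|_{m-1}^2
 =c_{m+1}-2\theta c_m+\theta^2\|v_m\|_{m-1}^2-(\theta-1)^2c_{m-1}.
\end{equation}
By Lemma~\ref{lem:scale}, the right hand side is $t^n$ times the left hand side of~\eqref{eq:key}.
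\end{proof}

\section{The capacities of odd balls via Hankel determinants}\label{sec:ball}
In this section we prove Theorem~\ref{thm:ball}.

\subsection{The potentials of a ball}
We use the radial functions $\psi_0(r)=e^{-r}$ and $\psi_{j+1}=-\psi_j'/r$ of Barcel\'o and Carbery~\cite{BC}. From~\cite[Section~3]{W1} we need two facts:
\[
 \psi_j(r)=e^{-r}r^{-2j}\chi_j(r),\qquad (I-\Delta)\psi_j=2(p-j)\psi_{j+1}\quad\text{on }\R^n\setminus\{0\}.
\]
There is also the representation
\[
 \psi_j(r)=\frac1{\sqrt{2\pi}}\int_0^\infty y^{j-3/2}e^{-(r^2y+1/y)/2}\,\dd y .
\]
This is a standard integral for $j=0$, and the other cases follow by differentiation. So the numbers $\psi_j(R)$ are the moments of a positive measure with infinite support. Their Hankel determinants are therefore positive. Hence so are $H^m_a(R)$ and $g_m(R)$.

Let $\mathcal S_0=0$, and for $1\le m\le p+1$ let $\mathcal S_m$ be the span of $\psi_{p-m+1},\dots,\psi_p$. Then
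\[
 (I-\Delta)\mathcal S_m\subset\mathcal S_{m-1}\subset\mathcal S_m .
\]

\begin{lemma}\label{lem:potential}
Let $1\le m\le p+1$ and $R>0$.
\begin{enumerate}
\item The map $w\mapsto\bigl(w(R),w'(R),\dots,w^{(m-1)}(R)\bigr)$ is an isomorphism $\mathcal S_m\to\R^m$.
\item Outside $B_R$, the potential $v_m$ of $B_R$ is the element of $\mathcal S_m$ with image $(1,0,\dots,0)$.
\item The $m$th radial derivative from outside is $v_m^{(m)}(R)=-g_m(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow the calculation for $m=p+1$ in~\cite{W2}. Put $a=p-m+1$ and $D=-r^{-1}\dd/\dd r$. If $w=\sum_{j=0}^{m-1}\alpha_j\psi_{a+j}$, then
\[
 D^iw(R)=\sum_{j=0}^{m-1}\alpha_j\psi_{a+i+j}(R).
\]
For $0\le i<m$ this is an invertible Hankel system. The values $D^iw(R)$ are related to the values $w^{(i)}(R)$ by an invertible triangular matrix, so part~1 follows.

Take the element $w$ described in part~2 and extend it by $1$ on $B_R$. The result lies in $\mathcal A_m(B_R)$ and satisfies $(I-\Delta)^mw=0$ outside $B_R$. A function in $H^m(\R^n)$ which vanishes on $B_R$ is a limit of test functions supported outside $B_R$. So it is orthogonal to $w$, and thus $w=v_m$.

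We have $D^iv_m(R)=\delta_{i0}$ for $0\le i<m$. Cramer's Rule then gives
\[
 (-R)^{-m}v_m^{(m)}(R)=D^mv_m(R)
 =(-1)^{m-1}\frac{\det[\psi_{a+1+i+j}(R)]_{i,j=0}^{m-1}}{\det[\psi_{a+i+j}(R)]_{i,j=0}^{m-1}}
 =(-1)^{m-1}\frac{H^m_{a+1}(R)}{R^{2m}H^m_a(R)},
\]
which is part~3.
\end{proof}

Note that each coefficient $\alpha_j$ of $v_m$ is $e^R$ times a rational function of $R$ with no poles in $(0,\infty)$.

\subsection{Proof of the theorem}
\emph{Part 1.} The case $m=0$ is clear, so let $m\ge1$. Write $v=v_m$, $g=g_m(R)$ and $e(u,w)=\sum_j\binom mj\nabla^ju\cdot\nabla^jw$. Then
\[
 c_m(B_R)=\vol(B_R)+\int_{|x|>R}e(v,v)\,\dd x .
\]
On the sphere $|x|=R$ we have $e(v,v)=1+g^2$.

Let $\dot v=\partial v/\partial R$. Differentiating the conditions $v^{(i)}(R)=\delta_{i0}$ shows that $\dot v^{(i)}(R)=0$ for $i\le m-2$ and that $\dot v^{(m-1)}(R)=g$. Now integrate by parts, using $(I-\Delta)^mv=0$. Only one boundary term survives:
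\[
 \int_{|x|>R}e(v,\dot v)\,\dd x=-\int_{|x|=R}v^{(m)}\dot v^{(m-1)}=n\omega_nR^{n-1}g^2 .
\]
So the derivative of $c_m(B_R)$ is $n\omega_nR^{n-1}\bigl(1-(1+g^2)+2g^2\bigr)$, as required.

The function $g_m$ is rational and positive, so it has a limit in $[0,\infty]$ at infinity. By Lemma~\ref{lem:scale} we have $c_m(B_R)\sim\omega_nR^n$, so this limit is $1$.

\emph{Part 2.} Take the potentials of $B_t$, put $\theta=\theta_m(t)$, and consider
\[
 z:=(I-\Delta)v_{m+1}-\theta v_m+(\theta-1)v_{m-1}.
\]
This vanishes inside the ball and agrees with an element of $\mathcal S_m$ outside it. By Lemma~\ref{lem:potential}, the radial derivatives of that element at $r=t$ vanish up to order $m-2$, and
\[
 z^{(m-1)}(t)=g_{m+1}(t)-(\theta-1)g_{m-1}(t)=0 .
\]
This also holds for $m=1$, because $v_0=0$ outside the ball and $g_0=1$. Hence $z=0$, and~\eqref{eq:square} gives equality in~\eqref{eq:key}.

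\emph{Part 3.} Fix $t$ and $\theta=\theta_m(t)$. Consider the left hand side of~\eqref{eq:key} for $K=B_R$ as a function of $R$. It is smooth and non-negative, and it vanishes at $R=1$. So its derivative there is zero.

By part~1, the derivative of $a_j^{B_R}(t)=t^{-n}c_j(B_{tR})$ at $R=1$ is $n\omega_ng_j(t)^2$. Hence
\[
 g_{m+1}^2-(\theta-1)^2g_{m-1}^2+\theta(\theta-2)g_m^2+\frac{\theta^2}{m}\,t\,g_mg_m'=0 .
\]
The first two terms cancel by the definition of $\theta_m$. Dividing by $\theta^2g_m^2$ gives part~3. \qed

\section{Balls minimize the lower capacities}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. Fix $m$ with $1\le m\le p$, and write $E_j(u):=\int|\nabla^ju|^2$. Under dilation,
\begin{equation}\label{eq:dilate}
 \|u(\cdot/\rho)\|_m^2=\sum_{j=0}^m\binom mj\rho^{\,n-2j}E_j(u),
\end{equation}
and every exponent $n-2j$ here is positive. For $V>0$ define
\[
 I(V):=\inf\bigl\{\|u\|_m^2\bigm| u\in H^m(\R^n),\ \vol\{u=1\}\ge V\bigr\}.
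\]
We will show that this infimum is attained, that every minimizer is spherically symmetric, and that a symmetric minimizer equals $1$ on a ball.

\subsection{Existence of a minimizer}
The argument is a simple case of the compactness method of Lieb~\cite{Lieb} and Lions~\cite{Lions}.

\begin{lemma}\label{lem:exist}
The infimum $I(V)$ is attained, and every minimizer has $\vol\{u=1\}=V$.
\end{lemma}
\begin{proof}
Dilating by~\eqref{eq:dilate} shows the following. If $\vol\{w=1\}\ge V'$, where $0<V'\le V$, then
\begin{equation}\label{eq:sub}
 \|w\|_m^2\ge\frac{V'}{V}I(V),
\end{equation}
and the inequality is strict if $V'<V$.

Let $(u_k)$ be a minimizing sequence, and fix $q$ with $2<q<2n/(n-2)$. Summing the Sobolev inequality over the unit cubes $Q$ of a lattice gives
\[
 V\le\int|u_k|^q\le C\,\|u_k\|_1^2\,\sup_Q\|u_k\|_{L^q(Q)}^{q-2}.
\]
So, by Rellich's theorem, we can translate and pass to a subsequence so that $u_k\to u\ne0$ weakly in $H^m(\R^n)$ and almost everywhere. Put $V_0=\min(V,\vol\{u=1\})$.

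Let $\eta\in C_c^\infty(\R^n)$. By Fatou's lemma,
\[
 \limsup_{k\to\infty}\vol\bigl(\{u_k=1\}\cap\operatorname{supp}\eta\bigr)\le\vol\{u=1\}.
\]
Hence $u_k-\eta$ equals $1$ on a set of volume at least $V-V_0-o(1)$. Applying~\eqref{eq:sub} to $u_k-\eta$ and letting $k\to\infty$ gives
\[
 I(V)-2\langle u,\eta\rangle_m+\|\eta\|_m^2\ge(1-V_0/V)\,I(V).
\]
Letting $\eta\to u$ in $H^m(\R^n)$, we obtain $\|u\|_m^2\le(V_0/V)I(V)$.

Since $u\ne0$, we have $V_0>0$. The strict form of~\eqref{eq:sub} then forces $V_0=V$. So $u$ is a minimizer. Finally, if a minimizer had $\vol\{u=1\}>V$, then shrinking it would reduce its norm, by~\eqref{eq:dilate}.
\end{proof}

\subsection{The second variation}
For $i=1,\dots,n$, consider the vector field
\[
 X_i(x):=|x|e_i-\frac{x_i}{|x|}\,x
\]
on $\R^n\setminus\{0\}$. Let $\phi^i_\tau$ be its flow, and let $A_i:=X_i\cdot\nabla$. The flow commutes with dilations and preserves each sphere about the origin. On the unit sphere, $X_i$ is the gradient of $x_i$. We have
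\[
 \operatorname{div}X_i=-(n-1)\frac{x_i}{|x|},\qquad\sum_iA_i^2=\Delta_S,
\]
where $\Delta_S$ is the Laplacian of the unit sphere acting on the angular variable.

For $u\in C_c^\infty(\R^n\setminus\{0\})$ and $0\le j\le m$, the chain rule and a change of variables give
\[
 E_j(u\circ\phi^i_\tau)=\sum_{|\alpha|,|\beta|\le j}\int b_{\alpha\beta}\bigl(\tau,x/|x|\bigr)\,|x|^{|\alpha|+|\beta|-2j}\,\partial^\alpha u\,\partial^\beta u\,\dd x,
\]
with smooth coefficients $b_{\alpha\beta}$. Since $2j<n$, Hardy's inequality bounds $\int|x|^{2|\alpha|-2j}|\partial^\alpha u|^2$ by a multiple of $E_j(u)$. Also $C_c^\infty(\R^n\setminus\{0\})$ is dense in $H^m(\R^n)$, since $2m<n$.

It follows that composition with $\phi^i_\tau$ preserves $H^m(\R^n)$, and that $\tau\mapsto E_j(u\circ\phi^i_\tau)$ is smooth for every $u\in H^m(\R^n)$. Moreover,
\[
 Q_j(u):=\frac12\sum_{i=1}^n\frac{\dd^2}{\dd\tau^2}E_j(u\circ\phi_\tau^i)\Big|_{\tau=0}
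\]
is a continuous quadratic form on $H^m(\R^n)$.

To find the sign of $Q_j$ we need an elementary inequality. For complex $z$, put $\Lambda_0(z):=1$ and
\[
 \Lambda_j(z):=\prod_{l=0}^{j-1}|z-j+1+2l|^2 .
\]

\begin{lemma}\label{lem:poly}
If $j\ge1$ and $\operatorname{Re}z>j$, then $\Lambda_j(z)\ge\bigl(|z|^2-j(j-1)\bigr)\Lambda_{j-1}(z)$.
\end{lemma}
\begin{proof}
Write $s=|z|^2$, $\sigma=\operatorname{Im}z$ and $q_j=\Lambda_j(z)/\Lambda_{j-1}(z)$. For real $b$ we have
\[
 |z^2-b^2|^2=(s-b^2)^2+4b^2\sigma^2 .
\]
Now $q_1=s$ and $q_2=|z^2-1|^2/s\ge s-2$, which gives the first two cases.

For the inductive step, let $j\ge2$ and $\operatorname{Re}z>j+1$, and put $y=s-j^2>0$. Since $q_{j+1}q_j=|z^2-j^2|^2$, we have
\[
 \frac{q_{j+1}}{q_{j-1}}=\frac{y^2+4j^2\sigma^2}{(y+2j-1)^2+4(j-1)^2\sigma^2}\ge\frac{y^2}{(y+2j-1)^2}.
\]
By the inductive hypothesis, $q_{j-1}\ge y+3j-2$. Also
\[
 (y+3j-2)y^2-(y-j)(y+2j-1)^2=(2j-1)y+j(2j-1)^2>0 .
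\]
Hence $q_{j+1}\ge y-j=s-j(j+1)$.
\end{proof}

\begin{prop}\label{prop:Q}
For $u\in H^m(\R^n)$ we have $Q_j(u)\le0$ for $0\le j\le m$, and
\[
 Q_1(u)=-(n-3)\sum_i\int\frac{(A_iu)^2}{|x|^2}\,\dd x .
\]
\end{prop}
\begin{proof}
By continuity, it is enough to treat finite sums of functions $f(r)Y$, where $f\in C_c^\infty(0,\infty)$ and $Y$ is a spherical harmonic. For such $u$,
\[
 Q_j(u)=\sum_iE_j(A_iu)+\int\nabla^j\Delta_Su\cdot\nabla^ju\,\dd x .
\]
In particular $Q_0=0$.

The form $Q_j$ is invariant under $O(n)$. So it is diagonal with respect to an orthonormal basis of spherical harmonics, and we may take $u=f(r)Y$ with $Y$ of degree $k$ and norm one. If $k=0$ then $Q_j(u)=0$, so suppose that $j,k\ge1$. Put
\[
 \mu=k(k+n-2),\qquad\nu=k+\frac n2-1 .
\]

Let $P$ be the homogeneous harmonic polynomial extending $Y$. On the unit sphere, $A_iY=\partial_iP-kx_iP$. Also $x_iP-\partial_iP/(2\nu)$ restricts to a spherical harmonic of degree $k+1$. So $A_iY=Y_i^++Y_i^-$, where $Y_i^\pm$ has degree $k\pm1$ and
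\[
 Y_i^-=\frac{k+n-2}{2\nu}\,\partial_iP .
\]
In $L^2$ of the sphere we have $\sum_i\|A_iY\|^2=\mu$ and $\sum_i\|\partial_iP\|^2=\mu+k^2=2\nu k$. It follows that
\begin{equation}\label{eq:split}
 \sum_i\|Y_i^-\|^2=\mu\,\frac{k+n-2}{2\nu},\qquad \sum_i\|Y_i^+\|^2=\mu\,\frac{k}{2\nu}.
\end{equation}

Now write $f(r)=r^{j-n/2}F(\log r)$. Iterating the formula
\[
 -\Delta(r^\gamma Y)=\bigl(\nu^2-(\gamma+\tfrac n2-1)^2\bigr)r^{\gamma-2}Y
\]
and using Plancherel's theorem gives
\[
 E_j(fY)=\frac1{2\pi}\int_\R\Lambda_j(z)\,|\hat F(\sigma)|^2\,\dd\sigma,\qquad z=\nu+i\sigma .
\]
For harmonics of degree $k\pm1$ the same formula holds with $z\pm1$ in place of $z$, and
\[
 \Lambda_j(z\pm1)=|z\pm j|^2\Lambda_{j-1}(z).
\]
Combining this with~\eqref{eq:split}, we find that $Q_j(u)=\frac{\mu}{2\pi}\int_\R M_j(z)|\hat F(\sigma)|^2\,\dd\sigma$, where
\begin{align}
 M_j(z)&=\frac{k\,|z+j|^2+(k+n-2)\,|z-j|^2}{2\nu}\,\Lambda_{j-1}(z)-\Lambda_j(z)\notag\\
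 &=\bigl(|z|^2-j(n-2-j)\bigr)\Lambda_{j-1}(z)-\Lambda_j(z).\label{eq:multiplier}
\end{align}

Since $j\le p$, we have $n-2-j\ge j-1$ and $\operatorname{Re}z\ge n/2>j$. So $M_j\le0$ by Lemma~\ref{lem:poly}. For $j=1$ we get $M_1=-(n-3)$, which gives the formula for $Q_1$.
\end{proof}

\begin{prop}\label{prop:radial}
If $n\ge5$, then every minimizer for $I(V)$ is spherically symmetric about some point.
\end{prop}
\begin{proof}
Let $u$ be a minimizer and let $S=\{u=1\}$, so that $\vol(S)=V$. The function
\[
 y\longmapsto\int_S\bigl(|x-y|-|x|\bigr)\,\dd x
\]
is continuously differentiable and tends to infinity with $|y|$. Move the origin to a point where it is least. Then
\begin{equation}\label{eq:centre}
 \int_S\frac{x}{|x|}\,\dd x=0 .
\end{equation}

Put $V_i(\tau)=\vol\{u\circ\phi^i_\tau=1\}=\int_SJ_i(\tau,x)\,\dd x$. Here $J_i$ is the Jacobian of $\phi^i_{-\tau}$, which is a smooth function of $\tau$ and $x/|x|$. We have $\partial_\tau J_i(0,x)=(n-1)x_i/|x|$, so $V_i'(0)=0$ by~\eqref{eq:centre}.

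For every $G\in C_c^\infty(\R^n\setminus\{0\})$,
\[
 \int G\sum_i\partial_\tau^2J_i(0,x)\,\dd x=\int\sum_iA_i^2G\,\dd x=\int\Delta_SG\,\dd x=0 .
\]
So $\sum_i\partial_\tau^2J_i(0,x)=0$, and hence $\sum_iV_i''(0)=0$. Therefore the functions $\rho_i(\tau):=(V/V_i(\tau))^{1/n}$ satisfy
\[
 \rho_i(0)=1,\qquad\rho_i'(0)=0,\qquad\sum_i\rho_i''(0)=0 .
\]

The function $x\mapsto u\bigl(\phi^i_\tau(x/\rho_i(\tau))\bigr)$ equals $1$ on a set of volume $V$. By~\eqref{eq:dilate}, its squared norm is
\[
 \sum_{j=0}^m\binom mj\rho_i(\tau)^{n-2j}E_j(u\circ\phi^i_\tau),
\]
and this is least at $\tau=0$. Summing the second derivatives over $i$, and using Proposition~\ref{prop:Q}, we get
\[
 0\le\sum_{j=0}^m\binom mjQ_j(u)\le-m(n-3)\sum_i\int\frac{(A_iu)^2}{|x|^2}\,\dd x .
\]
So all the angular derivatives $A_iu$ vanish.
\end{proof}

\subsection{Proof of the theorem}
Let $V=\vol(B_R)$, and suppose first that $n\ge5$. Let $u$ be a minimizer for $I(V)$. By Proposition~\ref{prop:radial} we may assume that $u(x)=U(|x|)$. The profile $U$ is of class $C^{m-1}$ on $(0,\infty)$ and tends to zero at infinity.

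Let $\rho$ be the least radius for which $\{u=1\}\setminus B_\rho$ has measure zero. Then $\rho\ge R$, and $U=1$ at a sequence of points increasing strictly to $\rho$. By Rolle's theorem, $U(\rho)=1$ and $U^{(i)}(\rho)=0$ for $1\le i\le m-1$. So if we redefine $u$ to be $1$ on $B_\rho$, we get an element of $\mathcal A_m(B_\rho)$.

Since $u$ itself has $\int_{B_\rho}u^2\ge V$, it follows that
\[
 I(V)=\|u\|_m^2\ge V+\bigl(c_m(B_\rho)-\vol(B_\rho)\bigr).
\]
By rescaling,
\[
 c_m(B_\rho)-\vol(B_\rho)=\min_{w\in\mathcal A_m(B_1)}\sum_{j=0}^m\binom mj\rho^{\,n-2j}\int_{|x|>1}|\nabla^jw|^2\,\dd x ,
\]
and this is strictly increasing in $\rho$. But $I(V)\le c_m(B_R)$. Therefore $\rho=R$ and $I(V)=c_m(B_R)$. Moreover, $\{u=1\}$ is a ball up to a set of measure zero.

Now let $K$ be compact with volume $V$. Then $c_m(K)\ge I(V)=c_m(B_R)$. If equality holds, then the potential $v_m$ of $K$ is a minimizer. So $\{v_m=1\}$ is, up to measure zero, a ball of volume $V$ which contains almost all of $K$. Hence $K$ differs from this ball by a set of measure zero.

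It remains to treat $n=3$, where $m=1$. Truncation shows that the potential $v$ of $K$ satisfies $0\le v\le1$. Its symmetric decreasing rearrangement $v^*$ lies in $\mathcal A_1(B_R)$ and has the same $L^2$ norm as $v$. The P\'olya--Szeg\H o inequality $\int|\nabla v^*|^2\le\int|\nabla v|^2$ then gives $c_1(K)\ge c_1(B_R)$.

If equality holds, then $v^*$ is the potential of $B_R$, so $\vol\{v=1\}=V$. Equality in the P\'olya--Szeg\H o inequality also forces $\{v>h\}$ to be a ball, up to measure zero, for almost every $h\in(0,1)$; see~\cite{BZ}. Letting $h$ increase to $1$ shows that the same is true of $\{v=1\}$, and hence of $K$. \qed

\section{Proof of the Main Theorem}\label{sec:main}
We first identify the weight. Write $g=g_p$ and $\theta=\theta_p$, and put
\[
 h(t):=t^pg(t)=\frac{H_2^p(t)}{H_1^p(t)} .
\]
Part~3 of Theorem~\ref{thm:ball} says that $2/\theta=t\,h'/(p\,h)$. Hence
\begin{equation}\label{eq:weight}
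 W_p(t)=\frac{h'(t)^2}{h(t)^4}=\frac{4p^2}{t^{n+1}\,\theta(t)^2\,g(t)^2}.
\end{equation}
So $W_p$ is positive. As $g\to1$ and $\theta\to2$ at infinity, we also get $W_p(t)\sim p^2t^{-n-1}$.

The magnitude function of $K$ is continuous on $(0,\infty)$~\cite{Meckes}. By~\eqref{eq:top} it satisfies $|tK|\ge t^n/n!$. By~\cite{W1}, we have $|B_t|=t^n/n!+O(t^{n-1})$. So the negative part of $(|tK|-|B_t|)W_p(t)$ is $O(t^{-2})$, and it is integrable over $[T,\infty)$.

Now put $\delta_m(t):=a_m^K(t)-a_m^{B_1}(t)$, so that the deficit is $\varepsilon=\delta_p/g^2$. We have $\delta_0=0$. Theorem~\ref{thm:lower}, applied to $tK$, gives $\delta_m\ge0$ for $1\le m\le p$.

Take the Key Inequality for $K$ with $m=p$ and $\theta=\theta_p(t)$, and subtract the corresponding equality for $B_1$. This gives
\[
 \delta_{p+1}\ge(\theta-1)^2\delta_{p-1}-\theta(\theta-2)\delta_p-\frac{\theta^2}{2p}\,t\,\delta_p' .
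\]
The first term on the right is non-negative. By part~3 of Theorem~\ref{thm:ball}, we have $\theta(\theta-2)=-\theta^2t\,g'/(p\,g)$. So the other two terms combine, and with~\eqref{eq:weight} we obtain
\[
 \delta_{p+1}\ \ge\ -\frac{\theta^2g^2\,t}{2p}\Bigl(\frac{\delta_p}{g^2}\Bigr)'=-\frac{2p}{t^n\,W_p}\,\varepsilon' .
\]
By~\eqref{eq:top}, $n!\,\omega_n(|tK|-|B_t|)\ge t^n\delta_{p+1}(t)$. This proves the pointwise estimate~\eqref{eq:pointwise}.

As $t\to\infty$, both $a_p^K(t)$ and $a_p^{B_1}(t)$ tend to $\omega_n$, and $g(t)\to1$. So $\varepsilon(t)\to0$. Integrating~\eqref{eq:pointwise} therefore gives
\[
 \int_T^\infty\bigl(|tK|-|B_t|\bigr)W_p(t)\,\dd t\ \ge\ \frac{2p}{n!\,\omega_n}\,\varepsilon(T)\ \ge\ 0 .
\]

If $K$ is a ball then the integrand is zero. Conversely, suppose that the integral vanishes for some $T$. Then $\varepsilon(T)=0$. By Theorem~\ref{thm:lower}, after a translation $K$ differs from $B_1$ by a set of measure zero. Since $K$ is closed, it contains $B_1$. Hence $|tK|\ge|B_t|$ for all $t$, by~\eqref{eq:meckes}. As the integral vanishes and $W_p>0$, we must have $|tK|=|B_t|$ for all $t\ge T$.

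For these $t$, the minimizer in~\eqref{eq:meckes} for $tK$ is also the minimizer for $B_t$. So the potential $v_{p+1}$ of $B_t$ equals $1$ at every point of $tK$. Suppose that $x\in K$ and $|x|>1$. By Lemma~\ref{lem:potential} and the remark following it, the value of that potential at $tx$ is $e^{-t(|x|-1)}$ times a rational function of $t$. This tends to zero as $t\to\infty$, which is a contradiction. Hence $K=B_1$, and the Main Theorem is proved. \qed

\end{document}
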